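# A first-witness proof of the Gannon–Hanson theorem on generic sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon and Hanson proved that generic sampling from a Keisler measure satisfying their excellent extension axiom almost surely produces one fixed, countably categorical structure. Their proof rests on independence and conditional independence for iterated Morley products. We give a proof that needs neither: one telescoping inequality, read off from the definition of the Morley product, supplies all the required witnesses. The argument also identifies exactly which Borel-definable measures almost surely produce a fixed homogeneous structure. We add short proofs of the two theorems on dividing lines from the same paper.

## 1. The theorem

### Generic sampling

Let $\mathcal U$ be a monster model in a language $\mathcal L$, and let $M\prec\mathcal U$ be small. As usual, we identify a Keisler measure with the unique regular Borel probability measure that extends it to the type space [S, Chapter 7]. Continuous images of these measures are again regular, so equalities between them can be checked on formulas.

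Throughout, $\mu$ is a global Keisler measure in one variable that is *Borel-definable over $M$*. This means that for every $\mathcal L(M)$-formula $\varphi(\bar x,y)$, the rule
$$F_\varphi(\operatorname{tp}(\bar c/M))=\mu(\varphi(\bar c,y))$$
defines a Borel function on $S_{\bar x}(M)$. The Morley product is given by
$$(\mu_y\otimes\nu_{\bar x})(\varphi)=\int F_\varphi\,d\nu|_M ,$$
with $M$ enlarged if $\varphi$ has other parameters.

Put $\mu^{(1)}=\mu_{x_1}$ and $\mu^{(k+1)}=\mu_{x_{k+1}}\otimes\mu^{(k)}$. Together these define a probability measure $\mathbb P$ on the space $\Omega$ of global types in $x_1,x_2,\dots$. We regard formulas in these variables as events in $\Omega$.

From now on, $\bar x$ is a finite, possibly empty, tuple of distinct variables $x_i$. We write $F_\varphi(\bar x)$ for the random variable obtained by applying $F_\varphi$ to the type of $\bar x$ over $M$. If $\bar x$ and an $\mathcal L(M)$-formula $\psi$ involve only $x_1,\dots,x_k$, then
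$$\mathbb P\bigl(\psi\wedge\varphi(\bar x,x_{k+1})\bigr)=\int_{\psi}F_\varphi(\bar x)\,d\mathbb P. \tag{1}$$
This is just the definition of $\mu^{(k+1)}$, because $F_{\psi\wedge\varphi}=\mathbf 1_\psi F_\varphi$.

The measure $\mu$ is *excellent* if its Morley powers are Borel-definable over $M$, they do not depend on the placement of parentheses, and $\mu_x\otimes\mu_y=\mu_y\otimes\mu_x$. It has *no realized part* if $\mu(y=a)=0$ for all $a\in\mathcal U$.

### The extension axiom

Until Section 5, $\mathcal L$ is finite and relational, and "countable" includes finite. For $p\in\Omega$, let $N_p$ be the structure induced on $\{a_1,a_2,\dots\}$, where $(a_i)$ realizes $p$. Repetitions among the $a_i$ are allowed. Let $g(p)$ be the structure on $\mathbb N=\{1,2,\dots\}$ in which $R(i_1,\dots,i_r)$ holds exactly when $R(x_{i_1},\dots,x_{i_r})\in p$.

A *diagram* is the conjunction of all atomic and negated atomic formulas true of some finite tuple of distinct elements in some $\mathcal L$-structure. A diagram $q$ in $n$ variables is *positive* if $\mu^{(n)}(q)>0$, and *null* otherwise. The empty diagram counts as positive. For a nonempty diagram $q$, let $q^-$ be the diagram obtained by deleting its last variable. The extension axiom is the following condition.

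> **(Ext)** For every positive diagram $q(x_1,\dots,x_n,y)$, we have $F_q>0$ almost everywhere on $q^-$, with respect to $\mu^{(n)}|_M$.

For $n=0$ this holds automatically. Definition 4.12 of [GH] also imposes the condition on tuples with repeated entries, which we will not need.

A structure is *homogeneous* if every isomorphism between finite substructures extends to an automorphism. It has *trivial group-theoretic definable closure* if the pointwise stabilizer of each finite set fixes no other point.

**Theorem 1** (Gannon–Hanson [GH, Theorems 4.17–4.19]). *Suppose that $\mu$ is excellent and satisfies (Ext). Then there is a countable structure $N$ with the following properties.*

*(a) The set $\{p:N_p\cong N\}$ is Borel and has probability $1$.*

*(b) $N$ is homogeneous, and every countable model of $\operatorname{Th}(N)$ is isomorphic to $N$.*

*(c) If $\mu$ has no realized part, then $g_*\mathbb P$ is $\operatorname{Sym}(\mathbb N)$-invariant and concentrates on the copies of $N$. Moreover, $N$ is infinite and has trivial group-theoretic definable closure.*

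In [GH], measurability and categoricity are stated only for measures with no realized part.

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the original one. It has four stages.

1. Formulas in disjoint sets of variables are shown to be independent, and a conditional product formula is deduced [GH, 3.9, 3.10].
2. The probability of missing a witness $k$ times is computed as the integral of a $k$th power, and dominated convergence is applied. The first point is handled by a separate Borel–Cantelli argument [GH, 3.11, 4.14–4.16].
3. Back-and-forth is run on a subset of the support of $\mathbb P$, and is used again for categoricity [GH, 4.17, 4.18].
4. Measurability is obtained from Scott's theorem, and trivial definable closure from the theorem of Ackerman, Freer and Patel [AFP].

Ackerman, Freer, Gannon, Hanson and Patel [AFGHP, Section 3] later shortened the proof of independence for excellent measures. Earlier, Petrov and Vershik [PV, Section 2.2] used the law of large numbers to obtain an analogous criterion for an i.i.d. sample from a measurable graph to be the Rado graph or a Henson graph.

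**The simplification.** We never compute the probability of missing a witness $k$ times. We use only that its successive differences tend to zero. This observation, Lemma 2, replaces all of stages 1 and 2. We then apply back-and-forth once, to arbitrary models of the extension sentences. That gives isomorphism, categoricity and measurability together, and neither of the theorems cited in stage 4 is needed.

Lemma 2 is a special case of Lévy's conditional Borel–Cantelli lemma [W, Section 12.15], but we prove it directly. Extension sentences and back-and-forth are classical [F, G], and our theory $\Sigma$ below is essentially the one in [GH, 4.18]. The symmetry in Step 1 goes back to [HPS]. None of these results is assumed in the proof.

**Further results.** Lemma 2 uses neither associativity nor commutativity. This leads to a necessary and sufficient condition valid for all Borel-definable measures (Theorem 4). Section 5 reproves the other two principal theorems of [GH], one of them with an explicit exponential bound. The proof of Theorem 1 does not depend on Sections 4 and 5.

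## 3. The proof

**Lemma 2** (first witness). *Let $\mu$ be Borel-definable over $M$, and let $\varphi(\bar x,y)$ be an $\mathcal L(M)$-formula. Almost surely, if $F_\varphi(\bar x)>0$, then $\varphi(\bar x,x_l)$ holds for infinitely many $l$.*

*Proof.* Fix $m$ at least as large as every index in $\bar x$. For $k\ge m$, let $E_k$ be the event that $\varphi(\bar x,x_l)$ fails for all $l$ with $m<l\le k$, and let $E=\bigcap_k E_k$. By (1),
$$\mathbb P(E_k)-\mathbb P(E_{k+1})
=\mathbb P\bigl(E_k\wedge\varphi(\bar x,x_{k+1})\bigr)
=\int_{E_k}F_\varphi(\bar x)\,d\mathbb P
\ \ge\ \int_{E}F_\varphi(\bar x)\,d\mathbb P .$$
The left side tends to $0$, since $\mathbb P(E_k)$ is decreasing and nonnegative. Hence $F_\varphi(\bar x)=0$ almost everywhere on $E$, the event that there is no witness beyond $m$. Take the union over $m$. ∎

*Proof of Theorem 1.* Let $\Sigma$ be the first-order theory with one sentence for each nonempty diagram $q$:

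- if $q$ is null, "$q$ has no realization";
- if $q$ is positive, "every realization of $q^-$ extends to a realization of $q$".

**Step 1: $\mathbb P$ is invariant under permutations of the variables.** By associativity,
$$\mu^{(i+1)}=(\mu_{x_{i+1}}\otimes\mu_{x_i})\otimes\mu^{(i-1)},$$
with the last factor omitted if $i=1$. By commutativity, this measure is unchanged when $x_i$ and $x_{i+1}$ are swapped. Multiplying on the left by further copies of $\mu$ preserves this symmetry, because the Morley product commutes with renaming variables. Adjacent transpositions generate each finite symmetric group, and a formula has finitely many variables, so the claim follows.

**Step 2: almost surely $N_p\models\Sigma$.** By Step 1 and (Ext), the following hold almost surely, for each nonempty diagram $q$ and each $\bar x$ of the appropriate length:
$$\begin{aligned}
&\neg q(\bar x) &&\text{if $q$ is null},\\
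&q^-(\bar x)\ \Rightarrow\ F_q(\bar x)>0 &&\text{if $q$ is positive}.
\end{aligned}\tag{2}$$
In the second case, Lemma 2 shows that almost surely $q^-(\bar x)$ implies $q(\bar x,x_l)$ for infinitely many $l$. There are only countably many pairs $(q,\bar x)$, and every tuple of distinct elements of $N_p$ is named by some $\bar x$. So $N_p\models\Sigma$ almost surely.

**Step 3: every finite partial isomorphism between countable models $A,B$ of $\Sigma$ extends to an isomorphism.** Let $\bar a\mapsto\bar b$ be such a map, possibly empty, and let $a\in A$ lie outside $\bar a$. The diagram $q$ of $(\bar a,a)$ is positive, because $A\models\Sigma$. Since $B\models\Sigma$ and $B\models q^-(\bar b)$, some $b\in B$ satisfies $q(\bar b,b)$. So the map extends to $a$. By symmetry, any element of $B$ can be added to its range. Alternating along enumerations of $A$ and $B$ gives the isomorphism.

**Conclusion.** By Steps 2 and 3, $\Sigma$ has exactly one countable model $N$ up to isomorphism, and $N$ is homogeneous. This proves (b). The set in (a) is $\{p:N_p\models\Sigma\}$. It is Borel, because quantifiers over $N_p$ are countable unions and intersections, and it has probability $1$ by Step 2.

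For (c), equation (1) gives $\mathbb P(x_i=x_j)=0$ for $i<j$. So almost surely the sample has no repetitions and $g(p)\cong N_p\cong N$. In particular, $N$ is infinite. The map $g$ is continuous and commutes with permutations, so $g_*\mathbb P$ is invariant by Step 1. Finally, the infinitely many witnesses in Step 2 are now distinct elements. Thus for $b\notin\bar a$ in $N$, some $b'\ne b$ has the same diagram over $\bar a$. By homogeneity, an automorphism fixes $\bar a$ and sends $b$ to $b'$. ∎

## 4. The exact hypothesis

In the proof of (a) and (b), excellence served only to obtain (2). A weaker symmetry is enough for this, and the resulting condition is also necessary. We first record a standard fact (compare [GH, Fact 3.8]), with a proof that works in any language and does not use associativity.

**Lemma 3.** *Let $\mu$ be Borel-definable over $M$. If $\bar x=(x_{i_1},\dots,x_{i_n})$ with $i_1<\dots<i_n$, then the type of $\bar x$ over $M$ has law $\mu^{(n)}|_M$.*

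*Proof.* Induct on $n$, the case $n=0$ being trivial. Let $l$ exceed every index in $\bar x$, and let $\varphi$ be an $\mathcal L(M)$-formula. By (1) and the induction hypothesis,
$$\mathbb P(\varphi(\bar x,x_l))=\int F_\varphi(\bar x)\,d\mathbb P=\int F_\varphi\,d\mu^{(n)}|_M=\mu^{(n+1)}(\varphi).\qquad∎$$

**Theorem 4.** *For any $\mu$ that is Borel-definable over $M$, the following are equivalent.*

*(i) There is a countable homogeneous structure $N$ such that $N_p\cong N$ almost surely.*

*(ii) (Ext) holds, and the set of positive diagrams is closed under permuting variables.*

*Proof.* Assume (ii). By Lemma 3, (2) holds when the indices in $\bar x$ increase. For any other $\bar x$, sort the indices and permute the corresponding variables of $q$. This preserves both positivity and nullity, so (2) holds in general. The rest of Step 2 and all of Step 3 apply unchanged, and give (i).

Assume (i). Let $q(\bar x,y)$ be a diagram, with $\bar x=(x_1,\dots,x_n)$, and let $l>n$. For every Borel set $Z\subseteq S_{\bar x}(M)$,
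$$\mathbb P\bigl(\operatorname{tp}(\bar x/M)\in Z\ \text{ and }\ q(\bar x,x_l)\bigr)=\int_Z F_q\,d\mu^{(n)}|_M .$$
Indeed, for clopen $Z$ this is (1). Both sides are measures bounded by $\mu^{(n)}|_M$, and by regularity every Borel set can be approximated in that measure by clopen sets. Taking $Z=\{F_q=0\}$, we see that almost surely
$$q(\bar x,x_l)\text{ for some }l>n\quad\Longrightarrow\quad F_q(\bar x)>0. \tag{3}$$

Now suppose $q$ is realized in $N$. By homogeneity, every realization of $q^-$ in $N$ extends to a realization of $q$. So, almost surely on the event $q^-(\bar x)$, some $l$ satisfies $q(\bar x,x_l)$. Here $l>n$, because diagrams assert distinctness. By (3), $F_q>0$ almost everywhere on $q^-$.

In particular, if $q^-$ is positive, then so is $q$, by (1). By induction on length, every diagram realized in $N$ is positive. Conversely, a positive diagram is realized in $N_p$ with positive probability, and hence is realized in $N$. So the positive diagrams are exactly those realized in $N$. This set is closed under permuting variables, and we have just verified (Ext) for its members. ∎

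Theorem 4 covers measures that Theorem 1 does not. In the random tournament, let $\mu$ have no realized part and choose $y\to a$ with probability $2/3$, independently for each $a\in\mathcal U$. By quantifier elimination, this determines a definable measure. Every tournament diagram $q$ is positive and has $F_q>0$ throughout $q^-$, so (ii) holds. But $\mu$ does not commute with itself, since $\mathbb P(x_2\to x_1)=2/3$ and $\mathbb P(x_1\to x_2)=1/3$.

## 5. The theorems on dividing lines

Now let $\mathcal L$ be any countable language. For a formula $\varphi(x,y)$, possibly with parameters, put
$$O_n^\varphi(x_1,\dots,x_n)=\exists y_1\dots y_n\Bigl(\bigwedge_{i\le j}\varphi(x_i,y_j)\wedge\bigwedge_{i>j}\neg\varphi(x_i,y_j)\Bigr),$$
and let $\mathbf O^\varphi$ be the event that $O_n^\varphi(x_1,\dots,x_n)$ holds for all $n$.

An $M$-definable measure $\mu$ is *fim* over $M$ if for each $\varphi$ there are $\mathcal L(M)$-formulas $\theta_n(x_1,\dots,x_n)$ such that $\mu^{(n)}(\theta_n)\to1$ and
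$$\sup_{\bar a\models\theta_n}\ \sup_b\ \Bigl|\tfrac1n\,|\{i:\varphi(a_i,b)\}|-\mu(\varphi(x,b))\Bigr|\longrightarrow0 .$$
Any parameters in $\varphi$ are absorbed into $b$.

The next result is proved in [GH] using a zero–one law and finite satisfiability of Morley powers. Khanaki [K, Section 5] gives another proof using randomizations. A union bound suffices.

**Theorem 5** ([GH, Proposition 6.6 and Theorem 6.7]). *If $\mu$ is fim, then $\mathbb P(\mathbf O^\varphi)=0$ for every $\varphi$. Hence $\bigcup_{\varphi\in\mathcal L}\mathbf O^\varphi$ is null.*

*Proof.* If $O_{2n}^\varphi(a_1,\dots,a_{2n})$ holds, then some $\varphi(x,b)$ has frequency $1$ on the first half of the tuple and frequency $0$ on the second. For large $n$ the supremum above is less than $1/2$, so the two halves cannot both satisfy $\theta_n$. By Lemma 3,
$$\mathbb P(\mathbf O^\varphi)\le\mathbb P(O_{2n}^\varphi)\le 2\bigl(1-\mu^{(n)}(\theta_n)\bigr)\longrightarrow 0.\qquad∎$$

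The events in [GH] for the independence property and the strict order property of $\varphi$ are contained in $\mathbf O^\varphi\cup\mathbf O^{\neg\varphi}$, so they are null as well.

The last result is proved in [GH, Theorem 6.18], without a stated rate, from the inverse-Ackermann bounds of Cibulka and Kynčl [CK] on sets of permutations. Those bounds are not needed.

**Theorem 6.** *If the family of sets $\varphi(\mathcal U,b)$ has VC-dimension at most $d$, then*
$$\frac1{n!}\sum_{\sigma\in\operatorname{Sym}(n)}\mathbb P\bigl(O_n^\varphi(x_{\sigma(1)},\dots,x_{\sigma(n)})\bigr)\le\bigl(1-2^{-d-2}\bigr)^{\lfloor n/(d+2)\rfloor}.$$
*In particular, the average tends to $0$ whenever $\varphi$ is NIP.*

*Proof.* Fix $a_1,\dots,a_n$ in an elementary extension of $\mathcal U$, and choose $\lfloor n/(d+2)\rfloor$ disjoint blocks of $d+2$ indices. Each block $B$ has a nonempty subset $S_B$ that is not of the form $\{i\in B:\varphi(a_i,b)\}$. To find one, take a subset of the first $d+1$ indices that $\varphi$ does not cut out on those indices, and add the last index.

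If $O_n^\varphi(a_{\sigma(1)},\dots,a_{\sigma(n)})$ holds, then $\varphi$ cuts out every nonempty initial segment of the list $\sigma(1),\dots,\sigma(n)$. So no $S_B$ is an initial segment of the order that this list induces on $B$.

For uniformly random $\sigma$, the orders induced on the blocks are independent and uniform. The set $S_B$ is an initial segment with probability $\binom{d+2}{|S_B|}^{-1}\ge2^{-d-2}$. Hence the proportion of $\sigma$ for which $O_n^\varphi(a_{\sigma(1)},\dots,a_{\sigma(n)})$ holds is at most the stated bound. Integrate with respect to $\mathbb P$. ∎
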